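\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbf R}
\newcommand{\bz}{\mathbf Z}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Geometric control]{Geometric control and discontinuous boundary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the geometric control condition implies boundary observability and stabilization of waves when the boundary coefficient is bounded but not continuous. The answer is negative in every smooth bounded convex domain of dimension at least two. We construct a positive coefficient, smooth except at two Lebesgue points, which satisfies the geometric control condition uniformly on all rays and after averaging over tubes of any small radius. It neither observes the waves in any time nor gives any uniform decay of the energy. Thus the boundary counterpart of the Burq--G\'erard conjecture is false, already for the disc. The counterexample also holds for the characteristic function of a compact set, and the Sobolev regularity of the coefficient is optimal up to the endpoint.
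\end{abstract}

\maketitle

\section{Introduction}

We shall be concerned with the observation and damping of waves at the boundary of a bounded domain $\Omega\subset\br^{n+1}$, $n\ge1$, having $C^\infty$ boundary and exterior unit normal~$\nu$. Let $\Box=\pa_t^2-\Delta$ and
\[
E(u)(t)=\frac12\int_\Omega |\pa_tu|^2+|\nabla u|^2\,dx.
\]
A function $0\le b\in L^\infty(\pa\Omega)$ \emph{observes} the waves in time $T$ if
\begin{equation}\label{obs}
E(u)(0)\le C\int_0^T\!\!\int_{\pa\Omega} b\,|\pa_\nu u|^2\,dS\,dt
\end{equation}
for all solutions of finite energy to
\begin{equation}\label{dir}
\Box u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pa\Omega.
\end{equation}
When $b$ is the characteristic function of $\Gamma$, this is equivalent to exact controllability by $L^2$ Dirichlet data carried by $\Gamma$, see~\cite{Li}. The function $b$ \emph{stabilizes} the waves if $E(u)(t)\le Ce^{-ct}E(u)(0)$, with $c>0$, for all solutions to
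\begin{equation}\label{damp}
\Box u=0\quad\text{in }\Omega,\qquad \pa_\nu u+b\,\pa_tu=0\quad\text{on }\pa\Omega.
\end{equation}

For regular coefficients these properties are decided by the rays of geometrical optics. After the work of Rauch and Taylor~\cite{RT} on closed manifolds, Bardos, Lebeau and Rauch~\cite{BLR} obtained boundary observability and stabilization under the \emph{geometric control condition}: within a fixed time, every ray meets the open set where the coefficient is positive at a nondiffractive point. Burq and G\'erard~\cite{BG1} proved that this is necessary and sufficient for exact controllability when the coefficient is continuous. Burq~\cite{Bu} reduced the smoothness required of the domain.

A discontinuous coefficient is not covered by this characterization, as the example of the hemisphere in Lebeau~\cite{Le} shows. For $L^\infty$ damping in the interior of a closed manifold, Burq and G\'erard~\cite{BG2} introduced a \emph{generalized} geometric control condition, in which the coefficient is averaged over thin tubes around the geodesics. They proved that it is necessary for stabilization and conjectured that it is sufficient. On the flat two-dimensional torus they verified this for dampings that are piecewise constant on polygons. Rouveyrol~\cite{Ro} treated polyhedral dampings on tori of higher dimension, and Jaye and Sethi~\cite{JS} proved the conjecture on the two-dimensional torus for dampings in $H^{1/2}\cap L^\infty$. For observation sets that depend on time, Niu, Wang and Xiang~\cite{NWX} found that geometric control is insufficient even on the circle; see also~\cite{NX}.

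In this paper we shall answer the corresponding question for boundary coefficients independent of time, which is the setting of~\cite{BLR} and~\cite{BG1}. By Theorem~\ref{mainthm}, every smooth convex domain carries a coefficient that satisfies the geometric control condition, both ray by ray and in the generalized sense, but neither observes nor stabilizes the waves. The coefficient is discontinuous at only two points. Thus no averaging of the coefficient along the rays can replace continuity. The conjecture in~\cite{BG2} is stated for interior damping on closed manifolds, and we do not settle that case, see Remark~\ref{intrem}.

The obstruction is interference. A wave can pass through three screens whose openings do not lie on any common ray. The simplest instance is the Talbot effect~\cite{BK}. The algebra behind it, that of commuting Weyl operators whose product has the opposite sign to the classical one, is known from the Kochen--Specker and Greenberger--Horne--Zeilinger paradoxes for continuous variables, see Clifton~\cite{Cl} and Massar and Pironio~\cite{MP}. Approximate joint eigenfunctions of such operators appear in~\cite{GKP}. For our purpose the same openings have to serve for arbitrarily many reflections, and they have to stop all rays, not only those that follow the wave. This is achieved in Proposition~\ref{weylprop}.

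\section{Statement of results}

From now on $\Omega$ is convex. It is convenient to describe the rays by the momentum that they give to the boundary.

\begin{defn}\label{raydef}
A \emph{ray} of length $T$ is a Lipschitz curve $x\colon[0,T]\to\overline\Omega$ such that $|x'|=1$ almost everywhere and
\begin{equation}\label{rayeq}
x''=-\nu(x)\,\mu\qquad\text{on }(0,T),
\end{equation}
where $\mu\ge0$ is a finite measure carried by $\{t:\ x(t)\in\pa\Omega\}$.
\end{defn}

\begin{exe}
For a broken ray, $\mu$ has the mass $2\cos\theta$ at a reflection that makes the angle $\theta$ with the normal. For a geodesic of $\pa\Omega$, that is, a gliding ray, the density of $\mu$ is the normal curvature. If $\pa\Omega$ has positive curvature, then every generalized ray in the sense of~\cite{MS} is of one of these two kinds.
\end{exe}

If $b\ge0$ is a bounded Borel function on $\pa\Omega$, we denote by $b_\ve(x)$ its mean value over the points of $\pa\Omega$ at distance less than $\ve$ from $x$.

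\begin{defn}
The function $b$ satisfies the \emph{geometric control condition} in time $T$ if
\begin{equation}\label{gcc}
\inf\int_0^T b(x(t))\,d\mu(t)>0,
\end{equation}
and the \emph{generalized geometric control condition} in time $T$ if
\begin{equation}\label{ggcc}
\liminf_{\ve\to0}\ \inf\int_0^T b_\ve(x(t))\,d\mu(t)>0.
\end{equation}
The infima are taken over all rays of length $T$.
\end{defn}

Condition~\eqref{ggcc} is the boundary form of the tube condition in~\cite{BG2}, and it is not affected by changing $b$ on a null set. The total mass of $\mu$ is uniformly bounded by~\eqref{virial} below, so the two conditions are equivalent when $b$ is continuous.

\begin{rem}\label{blrrem}
Assume that $\pa\Omega$ has positive curvature and that $b$ is continuous and satisfies~\eqref{gcc}. Then there is $c>0$ such that every ray of length $T$ meets the open set where $b>c$. There are no diffractive points, so \eqref{obs} holds for large times by~\cite{BLR}.
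\end{rem}

The following example indicates why this can fail without continuity.

\begin{exe}\label{talbot}
Let $2i\pa_\zeta\psi+\pa_Y^2\psi=0$ and $\psi(0,Y)=F(Y)$, where $F$ has period $2\pi$. The Fourier series gives
\[
\psi(\pi,Y)=\tfrac{1-i}2F(Y)+\tfrac{1+i}2F(Y-\pi),\qquad \psi(2\pi,Y)=F(Y-\pi).
\]
If $F$ is supported close to $2\pi\bz$, then at $\zeta=0$, $\pi$ and $2\pi$ the solution is supported close to $2\pi\bz$, $\pi\bz$ and $\pi+2\pi\bz$ respectively. No straight line passes through these three sets, since a line satisfies $Y(0)+Y(2\pi)=2Y(\pi)$.
\end{exe}

We can now state our theorem.

\begin{thm}\label{mainthm}
Let $\Omega\subset\br^{n+1}$, $n\ge1$, be a bounded convex domain with $C^\infty$ boundary. Let $P_0,P_1\in\pa\Omega$ satisfy $|P_0-P_1|=L=\operatorname{diam}\Omega$, and let $V$ be a neighborhood of these points in $\pa\Omega$. Then there exists $a\colon\pa\Omega\to(0,1]$ such that $\Gamma=a^{-1}(1)$ is compact, contains $\pa\Omega\setminus V$, and the following holds.
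\begin{enumerate}
\item[(i)] The function $a$ is $C^\infty$ outside $P_0$ and $P_1$. These points belong to $\Gamma$ and are points of density of\/ $\Gamma$. We have $a\in W^{s,p}(\pa\Omega)$ when $1\le p<\infty$ and $0\le s<n/p$.
\item[(ii)] The characteristic function $1_\Gamma$, and hence $a$, satisfies both \eqref{gcc} and~\eqref{ggcc} in time $7L$. Every ray of that length meets the interior of\/ $\Gamma$, unless it runs along the segment $P_0P_1$.
\item[(iii)] If\/ $0\le b\le a$, then \eqref{obs} does not hold for any $T$.
\item[(iv)] If\/ $0\le b\le a$, then for every $T>0$ the supremum of $E(u)(T)/E(u)(0)$ over the nonconstant solutions to~\eqref{damp} is equal to $1$.
\end{enumerate}
\end{thm}

In particular, the waves cannot be exactly controlled from $\Gamma$ in any time. Functions in $W^{s,p}(\pa\Omega)$ are continuous when $s>n/p$. Remark~\ref{blrrem} therefore shows that the range of $s$ in~(i) is optimal, except possibly for the endpoint.

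\begin{rem}\label{intrem}
The proof uses that a wave moving across $\Omega$ is observed only at isolated points of its path. The patterns in Example~\ref{talbot} are sharp only near special values of~$\zeta$, whereas a bounded interior damping has to act on a fixed fraction of the path. For this reason the construction gives no counterexample to the conjecture for interior damping.
\end{rem}

In Section~\ref{normal} we shall show that a ray which avoids $\Gamma$ stays near the diameter, and find a linear relation between its reflection points. In Section~\ref{transp} we construct approximate solutions along the diameter with an arbitrary transversal profile. The profiles, and the openings that they pass through, are chosen in Section~\ref{prof}. In Section~\ref{pfsect} these openings are placed at a sequence of scales converging to $P_0$ and $P_1$, which proves the theorem.

\section{The normal form}\label{normal}

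After a dilation and a rigid motion we have $x=(y,z)\in\br^n\times\br$, $P_0=(0,0)$ and $P_1=(0,1)$. Since $L=1$, the domain lies in the slab $0<z<1$. By convexity there is $\rho>0$ such that the part of $\Omega$ where $|y|\le\rho$ is given by
\[
f_0(y)<z<1-f_1(y),\qquad f_j(y)=\tfrac12K_jy\cdot y+O(|y|^3),
\]
where $0\le f_j<1/10$ and $K_j$ is symmetric. For $r\le\rho$ we let $V_r$ be the part of $\pa\Omega$ where $|y|<r$. It consists of a cap at $P_0$ and a cap at $P_1$, and we use $y$ as coordinate on both. We put $B_j=K_j-I$. The index of $P_j$, $f_j$, $K_j$, $B_j$, and of the vectors $e_j$ below, is always taken modulo~$2$.

The chord from the point $y$ of the cap at $P_0$ to the point $y'$ of the cap at $P_1$ has length
\begin{equation}\label{length}
\ell(y,y')=1-\tfrac12\big(B_0y\cdot y+B_1y'\cdot y'+2y\cdot y'\big)+O(|y|^3+|y'|^3).
\end{equation}
Since $\ell\le1$ we find
\begin{equation}\label{pos}
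B_0y\cdot y+B_1y'\cdot y'+2y\cdot y'\ge0\qquad \text{for all } y,\ y'.
\end{equation}
Taking $y'=-ty$ with small $t>0$ shows that $B_0$ is positive definite, and so is $B_1$ by symmetry. Thus $B_0B_1$ has a real eigenvector $e_0$ with an eigenvalue $\beta^2$, $\beta>0$. With $e_1=B_1e_0/\beta$ we obtain
\begin{equation}\label{eigen}
B_1e_0=\beta e_1,\qquad B_0e_1=\beta e_0,\qquad e_0\cdot e_1>0,\qquad \beta\ge1.
\end{equation}
The last inequality is~\eqref{pos} for $y=e_1$ and $y'=-e_0$.

Let $y$, $y'$, $y''$ be three consecutive reflection points on the caps at $P_0$, $P_1$, $P_0$. The law of reflection gives $\pa_{y'}\ell(y,y')+\pa_{y'}\ell(y'',y')=0$. Near the origin, \eqref{length} and the implicit function theorem show that this means
\[
y''=\Phi(y,y')=-y-2B_1y'+O(|y|^2+|y'|^2),
\]
with $\Phi\in C^\infty$. We introduce the linear form
\[
\Lambda(y,y',y'')=e_0\cdot y+2\beta\,e_1\cdot y'+e_0\cdot y''.
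\]
By~\eqref{eigen} we have
\begin{equation}\label{law}
|\Lambda(y,y',\Phi(y,y'))|\le C_0(|y|^2+|y'|^2).
\end{equation}
We shall take $r$ so small that $V_r\subset V$, and that \eqref{law}, $|\Phi|<\rho$ and $\mn{\pa_y\Phi+I}\le1/2$ hold when $|y|,|y'|\le2r$.

\begin{lem}\label{raylem}
If $r$ is small enough, then the following holds for every ray of length $7$ such that $\mu(\{t:\ x(t)\notin V_r\})\le r$. It is a broken ray, all its reflection points are in $V_r$, and each reflection has mass at least $1$. Three consecutive reflection points lie on the caps at $P_0$, $P_1$, $P_0$, and thus have coordinates $y$, $y'$, $\Phi(y,y')$.
\end{lem}

\begin{proof}
Fix $x_*\in\Omega$. By convexity, $0<c_0\le(x-x_*)\cdot\nu(x)\le1$ on $\pa\Omega$. Equation~\eqref{rayeq} gives
\[
\big((x-x_*)\cdot x'\big)'=1-\big((x-x_*)\cdot\nu(x)\big)\mu .
\]
Since $|(x-x_*)\cdot x'|\le1$, we find for any ray and any open interval $I$ that
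\begin{equation}\label{virial}
|I|-2\le\mu(I)\le(|I|+2)/c_0.
\end{equation}

The $y$ component of $\nu$ is $O(r)$ on $V_r$. By~\eqref{rayeq}, \eqref{virial} and the assumption, the total variation of $dy/dt$ on $(0,7)$ is then $O(r)$. If $r<1$, the lower bound in~\eqref{virial} shows that the ray meets $V_r$ at some time in $(0,3)$ and at some time in $(4,7)$. At these times $|y|<r$. Hence $|y|+|dy/dt|=O(r)$ along the whole ray.

It follows that the ray meets $\pa\Omega$ only near $P_0$ and $P_1$. At such a contact the one-sided velocities are unit vectors within $O(r)$ of $\pm\nu$. Since the ray stays in $\overline\Omega$, the incoming velocity is close to $\nu$ and the outgoing one is close to $-\nu$. Thus the contacts are isolated. They are specular reflections by~\eqref{rayeq}, and their mass is $2+O(r)\ge1$. By the assumption they must all take place in $V_r$. Finally, they alternate between the two caps at time intervals $1+O(r)$, which gives the last statement.
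\end{proof}

We keep such a value of $r$ fixed in the following.

\section{The transport equations}\label{transp}

We shall construct approximate solutions that are reflected $J$ times along the diameter. This is the classical parabolic equation method, see~\cite{BB} and~\cite{Ra}. We give the details since the profile will not be Gaussian.

Let $J\ge2$, let $\psi\in\mathcal S(\br^n)$ and $\phi\in C_0^\infty(-1/10,1/10)$ have $L^2$ norm $1$, and let $t\in I_J=[1/2,J+1/2]$. For $0\le j\le J$ we put $\zeta_j=z$ if $j$ is even and $\zeta_j=1-z$ if $j$ is odd. Then $\varphi_j=\zeta_j+j-t$ solves the eikonal equation. With a small parameter $h>0$ we take
\[
v_j=e^{i\varphi_j/h^2}A_j(\varphi_j,\zeta_j,y/h),\qquad A_j=\sum_{k=0}^Nh^kA_{j,k}(\varphi,\zeta,Y).
\]
The amplitudes $A_{j,k}$ shall be smooth functions of $(\varphi,\zeta)\in\br\times[0,1]$ with values in $\mathcal S(\br^n)$, vanishing when $\varphi\notin\supp\phi$. We have
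\[
\Box v_j=-e^{i\varphi_j/h^2}\big(h^{-2}(2i\pa_\zeta+\Delta_Y)+2\pa_\varphi\pa_\zeta+\pa_\zeta^2\big)A_j,
\]
which gives the transport equations
\begin{equation}\label{trans}
(2i\pa_\zeta+\Delta_Y)A_{j,k}=-(2\pa_\varphi\pa_\zeta+\pa_\zeta^2)A_{j,k-2},
\end{equation}
where $A_{j,-1}=A_{j,-2}=0$. These are Schr\"odinger equations in $\zeta$, so they can be solved in our class of amplitudes with prescribed values at $\zeta=0$. For $j=0$ we prescribe $\phi(\varphi)\psi(Y)$ if $k=0$, and $0$ if $k>0$.

On $I_J\times V_\rho$ the functions $v_j$ vanish except when $|t-j|<1/5$ for some $1\le j\le J$ and we are on the cap at $P_j$. There only $v_{j-1}$ and $v_j$ contribute. With $Y=y/h$ and $f=f_j(hY)$, they are equal to $e^{i(j-t)/h^2}$ times
\[
e^{-if/h^2}A_{j-1}(j-t-f,1-f,Y)\quad\text{and}\quad e^{if/h^2}A_j(j-t+f,f,Y)
\]
respectively. Now $f_j(hY)/h^2$ is real and smooth in $h$, it equals $K_jY\cdot Y/2$ at $h=0$, and its derivatives have polynomial bounds in $Y$. Thus both expressions have Taylor expansions in $h$ with coefficients and remainders that decrease rapidly in $Y$. The same is true for $h^2\pa_\nu v_{j-1}$ and $h^2\pa_\nu v_j$, whose leading terms are those of $iv_{j-1}$ and $-iv_j$. The boundary condition for $v_{j-1}+v_j$ at order $h^k$ is therefore
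\begin{equation}\label{refl}
A_{j,k}(\varphi,0,Y)=\pm e^{-iK_jY\cdot Y}A_{j-1,k}(\varphi,1,Y)+F_{j,k}(\varphi,Y).
\end{equation}
The sign is $-$ for the Dirichlet condition and $+$ for the Neumann condition. Here $F_{j,0}=0$, and $F_{j,k}$ is determined by the amplitudes of lower order. It is smooth with values in $\mathcal S$ and vanishes when $\varphi\notin\supp\phi$.

We solve \eqref{trans} and~\eqref{refl} by induction over $k$ and $j$. With $D=-i\pa_Y$, the leading terms are
\[
A_{j,0}=(\pm1)^j\phi(\varphi)\,e^{-i\zeta|D|^2/2}\psi_j,
\]
where $\psi_j=U_j\psi$ and the unitary operators $U_j$ are defined by
\begin{equation}\label{udef}
U_0=I,\qquad U_j=e^{-iK_jY\cdot Y}e^{-i|D|^2/2}\,U_{j-1}.
\end{equation}

Multiply $h^{2-n/2}\sum_jv_j$ by a cut-off function of $y$ that is supported in $|y|<\rho$ and equal to $1$ near $0$. The cut-off only gives errors that are $O(h^\infty)$. If $N$ is large enough, then the errors in the wave equation and in the boundary condition are $O(h)$ in $C^2$. Let $g$ be the boundary error, extended to be constant along the normals and cut off near $\pa\Omega$. We subtract $g$ in the Dirichlet case and $-g\operatorname{dist}(x,\pa\Omega)$ in the Neumann case. The resulting functions $v^-$ and $v^+$ satisfy the boundary conditions exactly.

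At the endpoints of $I_J$ only one $v_j$ contributes, and it is supported in $\Omega$. The derivatives with respect to $t$ and $z$ then each contribute $1/2+O(h)$ to the energy. On the cap at $P_j$, the leading term of both $|\pa_\nu v^-|$ and $|\pa_tv^+|$ is $2h^{-n/2}|\phi(j-t)\psi_j(y/h)|$. We have proved the following.

\begin{prop}\label{beamprop}
Let $J\ge2$ and let $\psi\in\mathcal S(\br^n)$ have norm $1$. For small $h$ there exist $v^\pm\in C^\infty(I_J\times\overline\Omega)$, with Cauchy data in $C_0^\infty(\Omega)$ at $t=1/2$, such that $v^-=0$ and $\pa_\nu v^+=0$ on $\pa\Omega$,
\[
\sup|\Box v^\pm|=O(h),\qquad E(v^\pm)=1+O(h)\quad\text{on }\pa I_J .
\]
If\/ $0\le b\le1$, then the integrals of\/ $b\,|\pa_\nu v^-|^2$ and of\/ $b\,|\pa_tv^+|^2$ over $I_J\times\pa\Omega$ are both equal to
\begin{equation}\label{flux}
4\sum_{j=1}^J\int_{|hY|<\rho} b^{(j)}(hY)\,|\psi_j(Y)|^2\,dY+O(h),
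\end{equation}
where $b^{(j)}$ is the restriction of $b$ to the cap at $P_j$. The estimates depend on $J$ and $\psi$ but not on $b$.
\end{prop}

\section{The profiles}\label{prof}

Next we choose $\psi$ so that all the $\psi_j$ are concentrated on sets which are incompatible with the relation $\Lambda=0$.

Let $\mathcal L$ be the real vector space of operators $p\cdot Y+q\cdot D$ with $p,q\in\br^n$. The relation $[X,X']=i\sigma(X,X')$ defines a nondegenerate antisymmetric form $\sigma$ on $\mathcal L$. The unitary Weyl operators $W(X)=e^{iX}$ satisfy
\begin{equation}\label{weyl}
W(X)W(X')=e^{-i\sigma(X,X')/2}W(X+X')=e^{-i\sigma(X,X')}W(X')W(X).
\end{equation}

\begin{defn}
A triple $(F_1,F_2,F_3)\in\mathcal L^3$ is \emph{admissible} if either $F_1+F_2+F_3\ne0$ or the three operators do not all commute.
\end{defn}

\begin{prop}\label{weylprop}
Let a finite set of admissible triples and $\delta>0$ be given. Then there is $\psi\in\mathcal S(\br^n)$ of norm $1$ with the following property. For each triple $(F_1,F_2,F_3)$ in the set there are $\lambda>0$ and complex numbers $\theta_1,\theta_2,\theta_3$ of modulus $1$ such that
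\begin{equation}\label{appeig}
\theta_1\theta_2\theta_3=-1,\qquad \mn{(W(\lambda F_m)-\theta_m)\psi}\le\delta,\quad m=1,2,3.
\end{equation}
\end{prop}

\begin{proof}
Since $\delta$ is arbitrary and $\mathcal S$ is dense, it suffices to find $\psi\in L^2$. We use induction over the number of triples, the case of the empty set being trivial. Apply the induction hypothesis with a small number $\delta'$ to all the triples but one. This gives a unit vector $\psi$ and finitely many pairs $(X_\alpha,\omega_\alpha)$, $1\le\alpha\le M$, with
\[
\mn{(W(X_\alpha)-\omega_\alpha)\psi}\le\delta',
\]
where $M$ does not depend on $\delta'$. Let $(F_1,F_2,F_3)$ be the remaining triple and put $F=F_1+F_2+F_3$. If $F=0$, then
\[
\sigma(F_1,F_2)=\sigma(F_2,F_3)=\sigma(F_3,F_1)=\sigma_0,
\]
and $\sigma_0\ne0$ by admissibility.

We claim that there is a sequence $\lambda\to\infty$ along which
\begin{equation}\label{recur}
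e^{i\lambda\sigma(F_m,X_\alpha)}\to1,\qquad e^{i\lambda^2\sigma(F_m,F_{m'})}\to1
\end{equation}
for all $\alpha$, $m$, $m'$, and such that $\lambda^2\sigma_0\in2\pi+4\pi\bz$ if $F=0$. Recall that if finitely many real numbers $c_k$ and $\eta>0$ are given, then the set of $t$ where all $|e^{itc_k}-1|<\eta$ is relatively dense in $\br$. By continuity, the first factors in~\eqref{recur} are therefore within $\eta$ of $1$ on arbitrarily distant intervals of a fixed length. The images of these intervals under $\lambda\mapsto\lambda^2$ are arbitrarily long. The values of $\lambda^2$ for which the second factors are within $\eta$ of $1$ are relatively dense. So is the arithmetic progression required when $F=0$, on which the second factors equal $1$. This proves the claim.

Put $W_m=W(\lambda F_m)$. Choose finitely many continuous functions $g_l\ge0$ on the unit circle with $\sum g_l^2=1$, such that $g_l$ is supported within distance $\delta'$ of a point $\vartheta_l$ of the circle. For $l=(l_1,l_2,l_3)$ let
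\[
\Pi_l=g_{l_1}(W_1)\,g_{l_2}(W_2)\,g_{l_3}(W_3).
\]
Summing first over $l_1$, then over $l_2$ and $l_3$, we find
\begin{equation}\label{parseval}
\sum_l\mn{\Pi_lw}^2=\mn w^2\qquad\text{for all } w\in L^2.
\end{equation}
By~\eqref{weyl} and~\eqref{recur}, conjugation by $W(X_\alpha)$ or by $W_{m'}$ changes $g(W_m)$ to $g(cW_m)$, where the scalar $c$ tends to $1$. Hence the operators $W(X_\alpha)$ and $W_{m'}$ commute with all the $g_{l}(W_m)$ up to errors that tend to $0$ in norm. By polynomial approximation, so do the $g_{l'}(W_{m'})$. Together with~\eqref{parseval} this gives
\begin{multline*}
\sum_l\Big(\sum_\alpha\mn{(W(X_\alpha)-\omega_\alpha)\Pi_l\psi}^2+\sum_m\mn{(W_m-\vartheta_{l_m})\Pi_l\psi}^2\Big)\\
\le(M+3)\delta'^2+o(1).
\end{multline*}
Since $\sum\mn{\Pi_l\psi}^2=1$, we can for large $\lambda$ choose $l$ so that $\psi'=\Pi_l\psi/\mn{\Pi_l\psi}$ satisfies
\[
\mn{(W(X_\alpha)-\omega_\alpha)\psi'}\le\delta'',\qquad \mn{(W_m-\theta_m)\psi'}\le\delta''
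\]
for all $\alpha$ and $m$, where $\theta_m=\vartheta_{l_m}$ and $\delta''=(M+4)^{1/2}\delta'$.

It remains to make the product of the $\theta_m$ equal to $-1$. If $F=0$, then \eqref{weyl} gives $W_1W_2W_3=e^{-i\lambda^2\sigma_0/2}=-1$. Applying this to $\psi'$ we get $|\theta_1\theta_2\theta_3+1|\le3\delta''$. We replace $\theta_3$ by $-\overline{\theta_1\theta_2}$, and the errors are then at most $4\delta''$.

If $F\ne0$, we fix $G\in\mathcal L$ with $\sigma(F,G)=1$ and replace $\psi'$ by $W(\tau G/\lambda)\psi'$, where $0\le\tau\le2\pi$. By~\eqref{weyl} this multiplies the approximate eigenvalue $\theta_m$ by $e^{-i\tau\sigma(F_m,G)}$. The product is thus multiplied by $e^{-i\tau}$, and we choose $\tau$ so that it becomes $-1$. The approximate eigenvalues $\omega_\alpha$ are multiplied by $e^{-i\tau\sigma(X_\alpha,G)/\lambda}=1+o(1)$. We may therefore keep the old values $\omega_\alpha$, with errors at most $2\delta''$ when $\lambda$ is large. Taking $4\delta''\le\delta$ completes the induction.
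\end{proof}

We shall apply this to the positions at the reflections. Let $Y_j=U_j^*YU_j$ and $D_j=U_j^*DU_j$, with $U_j$ given by~\eqref{udef}. Then
\[
Y_j=Y_{j-1}+D_{j-1},\qquad D_j=D_{j-1}-2K_jY_j,
\]
so that $Y_{j+1}+2B_jY_j+Y_{j-1}=0$. By~\eqref{eigen}, the operators $X_j=e_j\cdot Y_j\in\mathcal L$ satisfy
\[
X_{j+1}+2\beta X_j+X_{j-1}=0,\qquad\sigma(X_j,X_{j+1})=e_0\cdot e_1>0.
\]
For fixed $j$, the numbers $c_k=(-1)^{k-j-1}\sigma(X_j,X_k)$ thus satisfy $c_{k+1}+c_{k-1}=2\beta c_k$ and $0=c_j<c_{j+1}$. Since $\beta\ge1$ they increase for $k\ge j$. Consequently,
\begin{equation}\label{noncomm}
\sigma(X_j,X_k)\ne0\qquad\text{when }j\ne k.
\end{equation}

\begin{prop}\label{maskprop}
For every $J\ge2$ there exist $\psi\in\mathcal S(\br^n)$ of norm $1$, a number $\gamma>0$, and $\chi_0,\chi_1\in C_0^\infty(\br^n\setminus0)$ with values in $[0,1]$, such that the following holds.
\begin{enumerate}
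\item[(a)] For $1\le j\le J$ we have $\int(1-\chi_j)|\psi_j|^2\,dY\le J^{-2}$, where the index of $\chi_j$ is taken modulo $2$.
\item[(b)] If $Y,Y''\in\{0\}\cup\supp\chi_0$ and $Y'\in\{0\}\cup\supp\chi_1$ are not all zero, then $|\Lambda(Y,Y',Y'')|\ge\gamma$.
\item[(c)] For every $t>0$, the measure of $\supp\chi_j\cap\{|Y|<t\}$ is at most $C2^{-J}t^n$, where $C$ depends only on $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Introduce an extra index $\infty$ and put $X_\infty=0$. Consider all triples
\begin{equation}\label{triples}
(X_i,\ 2\beta X_j,\ X_k),
\end{equation}
where $i$ and $k$ are even integers in $[1,J]$ or $\infty$, $j$ is an odd integer in $[1,J]$ or $\infty$, and not all three indices are $\infty$. These triples are admissible. In fact, if the entries commute, then only one finite index $l$ occurs by~\eqref{noncomm}, and the sum is a positive multiple of $X_l\ne0$.

Let $\eta=2^{-J}/(10J)$, and choose $\delta\le\eta$ so that
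\[
3(J+1)^3\delta^2/\eta^2\le J^{-2}/2.
\]
We take $\psi$ from Proposition~\ref{weylprop}. To a triple~\eqref{triples}, with its numbers $\lambda$ and $\theta_m$, we associate the three functions
\begin{equation}\label{tests}
e^{i\lambda e_0\cdot Y}-\theta_1,\qquad e^{2i\lambda\beta e_1\cdot Y}-\theta_2,\qquad e^{i\lambda e_0\cdot Y}-\theta_3,
\end{equation}
and we attach them to the indices $i$, $j$ and $k$ respectively. If $g$ is attached to a finite index $l$, then \eqref{appeig} says that $\mn{g\psi_l}\le\delta$, since $\psi_l=U_l\psi$. If $g$ is attached to $\infty$, then it says that $|g(0)|\le\delta$.

For $1\le l\le J$, let $E_l$ be the compact set where $|Y|\le R$ and $|g|\le\eta$ for all $g$ attached to $l$. Let $O_l\supset E_l$ be the open set where $|Y|<R+1$ and $|g|<2\eta$ for all these $g$. At most $3(J+1)^3$ functions are attached to $l$. Chebyshev's inequality therefore shows that the integral of $|\psi_l|^2$ outside $E_l$ is at most $J^{-2}$, if $R$ is large enough. Choose $0\le\chi_0\le1$ smooth, equal to $1$ on the $E_l$ with even $l$, and with compact support in the union of the corresponding $O_l$. Choose $\chi_1$ in the same way from the odd $l$. This gives~(a).

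Let $Y$, $Y'$, $Y''$ be as in~(b). To each of these points we assign the index $\infty$ if it is zero, and otherwise an index $l$ of the right parity such that it lies in $O_l$. We obtain one of the triples~\eqref{triples}, and its three functions~\eqref{tests} have modulus less than $2\eta$ at the respective points. Since $\theta_1\theta_2\theta_3=-1$, it follows that
\[
\big|e^{i\lambda\Lambda(Y,Y',Y'')}+1\big|\le6\eta<1.
\]
Hence $\lambda|\Lambda(Y,Y',Y'')|\ge1$. This proves~(b), with $1/\gamma$ equal to the largest of the numbers~$\lambda$.

Finally, consider the triple that has the index $l$ in one position and $\infty$ in the other two. Two of its numbers $\theta_m$ are within $\delta$ of $1$, so the third is within $2\delta$ of $-1$. Thus
\[
O_l\subset\{Y:\ |e^{i\omega\cdot Y}+1|<4\eta\}
\]
for some $\omega\ne0$. This set is a union of parallel slabs of width $O(\eta/|\omega|)$ and spacing $2\pi/|\omega|$, and it does not meet the ball $|Y|\le1/|\omega|$. In particular $0\notin O_l$. At most $Ct|\omega|$ of the slabs meet the ball $|Y|<t$, so their intersection with that ball has measure $O(\eta t^n)$. Summing over $l$ gives~(c).
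\end{proof}

\section{The proof of Theorem~\ref{mainthm}}\label{pfsect}

For each $J\ge2$ we take $\psi^J$, $\gamma_J$ and $\chi_j^J$ from Proposition~\ref{maskprop}. Choose $0<\kappa_J<1<R_J$ so that
\[
\supp\chi_j^J\subset\{\kappa_J<|Y|<R_J\},\qquad j=0,1,
\]
and so that $|\Lambda|\le\gamma_J/4$ when all three arguments have length at most $\kappa_J$. Let
\[
M_J=R_J^n\big(1+\mn{\chi_0^J}_{C^n}+\mn{\chi_1^J}_{C^n}\big).
\]
We choose the scales $h_J>0$ successively, so small that
\begin{gather}
h_JR_J\le r/2,\qquad h_{J+1}R_{J+1}\le h_J\kappa_J/2,\label{sep}\\
2C_0h_JR_J^2\le\gamma_J/4,\qquad h_J\le(2^JM_J)^{-J}.\label{small}
\end{gather}
We shall also require that $h_J$ is so small that certain errors, which tend to $0$ with $h$ for fixed $J$ and $\psi^J$, are at most $1/J$. These errors come from Proposition~\ref{beamprop} and do not depend on the coefficient $b$, so there is no circularity.

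Define $a=1$ outside $V_r$, and on the cap at $P_j$ put
\begin{equation}\label{adef}
a(y)=1-\sum_{J\ge2}(1-J^{-2})\,\chi_j^J(y/h_J).
\end{equation}
By~\eqref{sep} the terms have disjoint supports, which lie in $V_{r/2}$ and accumulate only at $P_0$ and $P_1$. Thus $0<a\le1$, $a(P_0)=a(P_1)=1$, and $a$ is smooth outside these two points. The set where $a<1$ is open, so $\Gamma$ is compact. Let $S$ be the closed set consisting of $P_0$, $P_1$ and the supports of all the terms in~\eqref{adef}. Its complement is contained in the interior of~$\Gamma$.

\begin{lem}\label{blocklem}
Let $|y|,|y'|\le2r$ and $y''=\Phi(y,y')$. If the three corresponding points on the caps at $P_0$, $P_1$, $P_0$ all belong to $S$, then $y=y'=y''=0$.
\end{lem}

\begin{proof}
Suppose not, and let $J$ be the smallest index for which one of the points lies in the support of the $J$th term of~\eqref{adef}. Put $(Y,Y',Y'')=(y,y',y'')/h_J$. By~\eqref{sep}, each of these three vectors either lies in the support of the appropriate $\chi_j^J$ or has length at most $\kappa_J$. Replacing those of the second kind by $0$ changes $\Lambda$ by at most $\gamma_J/4$. Proposition~\ref{maskprop}(b) then gives
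\[
|\Lambda(Y,Y',Y'')|\ge3\gamma_J/4.
\]
On the other hand, all three vectors have length at most $R_J$. By~\eqref{law} and~\eqref{small} we get
\[
|\Lambda(Y,Y',Y'')|\le2C_0h_JR_J^2\le\gamma_J/4,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We start with the remaining statements in~(i). The support of the $J$th term in~\eqref{adef} meets the ball $|y|<t$ only if $h_J\kappa_J<t$, and the smallest such $J$ tends to infinity when $t\to0$. By Proposition~\ref{maskprop}(c), the intersection has measure at most $C2^{-J}t^n$. Summing over $J$, we find that $S$ has density $0$ at $P_0$ and $P_1$. If $p\ge1$ and $0\le s<n/p$, then scaling gives
\[
\mn{\chi_j^J(\,\cdot\,/h_J)}_{W^{s,p}}\le C_{s,p}M_Jh_J^{n/p-s}.
\]
By~\eqref{small} this is at most $C_{s,p}2^{-J}$ when $J\ge(n/p-s)^{-1}$. Hence $a\in W^{s,p}$.

To prove~(ii), consider a ray of length $7$. Suppose first that
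\[
\mu(\{t:\ x(t)\notin V_r\})>r.
\]
Then the ray meets the interior of $\Gamma$. Outside $V_r$ we have $1_\Gamma=(1_\Gamma)_\ve=1$ for $\ve<r/2$, so the integrals in~\eqref{gcc} and~\eqref{ggcc} are at least $r$.

Otherwise, Lemma~\ref{raylem} gives three consecutive reflection points $x_0$, $x_1$, $x_2$, each of mass at least $1$, with coordinates $y_0$, $y_1$ and $\Phi(y_0,y_1)$. By Lemma~\ref{blocklem}, either one of them is in the interior of $\Gamma$, or they are $P_0$, $P_1$, $P_0$ and the ray runs along the diameter. In both cases one of the points is in $\Gamma$, which proves~\eqref{gcc}.

For the averaged condition we vary the ray. Let $|y-y_0|<c\ve$ and $|y'-y_1|<c\ve$, with a small fixed $c>0$ and $\ve<r/2$. The points with coordinates $y$, $y'$ and $\Phi(y,y')$ are then within distance $\ve$ of $x_0$, $x_1$ and $x_2$ respectively. By Lemma~\ref{blocklem}, the sum of the values of $1_\Gamma$ at these three points is at least $1$. We integrate this inequality over $y$ and $y'$. In the third term we use $\Phi(y,y')$ instead of $y$ as variable of integration, which is possible since $\mn{\pa_y\Phi+I}\le1/2$. The result is
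\[
\sum_{m=0}^2(1_\Gamma)_\ve(x_m)\ge c'>0,
\]
with $c'$ independent of $\ve$ and of the ray. This proves~\eqref{ggcc}.

Now let $0\le b\le a$, and let $v^\pm$ be given by Proposition~\ref{beamprop} with $\psi=\psi^J$ and $h=h_J$. By~\eqref{adef} we have
\[
b^{(j)}(h_JY)\le1-\chi_j^J(Y)+J^{-2}.
\]
Proposition~\ref{maskprop}(a) then shows that each integral in~\eqref{flux} is at most $2J^{-2}$. Thus, when $h_J$ is small enough,
\begin{equation}\label{smallflux}
\int_{I_J}\!\int_{\pa\Omega}b\,|\pa_\nu v^-|^2\,dS\,dt\le\frac9J,\qquad
\int_{I_J}\!\int_{\pa\Omega}b\,|\pa_tv^+|^2\,dS\,dt\le\frac9J,
\end{equation}
and $|E(v^\pm)-1|\le1/J$ at the endpoints of $I_J$.

To prove~(iii), let $u$ solve~\eqref{dir} with the same Cauchy data as $v^-$ at $t=1/2$. Then $w=u-v^-$ has vanishing Cauchy and Dirichlet data. For such functions the trace estimate of~\cite{LLT} states that
\[
\mn{\pa_\nu w}_{L^2(I_J\times\pa\Omega)}\le C_J\mn{\Box w}_{L^1(I_J;L^2(\Omega))}.
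\]
The right-hand side is $O(h)$ for fixed $J$, so we may assume that it is at most $1/J$. By~\eqref{smallflux}, the integral of $b\,|\pa_\nu u|^2$ over $I_J\times\pa\Omega$ is then $O(1/J)$, while $E(u)\ge1-1/J$. We translate in time and let $J\to\infty$. This shows that~\eqref{obs} fails for every~$T$.

To prove~(iv), let $u$ solve~\eqref{damp} with the same Cauchy data as $v^+$ at $t=1/2$. These data are in $C_0^\infty(\Omega)$, so they belong to the domain of the generator of the semigroup defined by~\eqref{damp}. Hence $u\in C^1(I_J;H^1)\cap C^2(I_J;L^2)$, which justifies the following computation. The difference $w=u-v^+$ satisfies $\Box w=-\Box v^+$ and $\pa_\nu w+b\,\pa_tw=-b\,\pa_tv^+$. By Green's formula,
\begin{align*}
\frac d{dt}E(w)&=-\re\int_\Omega\Box v^+\,\overline{\pa_tw}\,dx-\int_{\pa\Omega}b\,\big(|\pa_tw|^2+\re(\pa_tv^+\,\overline{\pa_tw})\big)\,dS\\
&\le\mn{\Box v^+}_{L^2(\Omega)}\sqrt{2E(w)}+\frac14\int_{\pa\Omega}b\,|\pa_tv^+|^2\,dS.
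\end{align*}
We may assume that $\mn{\Box v^+}_{L^1(I_J;L^2)}\le1/J$. Integrating and using~\eqref{smallflux}, we obtain
\[
\sup_{I_J}E(w)\le\frac2{J^2}+\frac9{2J}.
\]
Since $\sqrt E$ is a seminorm, it follows that
\[
E(u)(J+1/2)/E(u)(1/2)\to1\qquad\text{as }J\to\infty.
\]
The energy of a solution to~\eqref{damp} is nonincreasing. After a translation in time, the supremum in~(iv) is therefore equal to $1$ for every $T>0$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} V.~M. Babi\v c and V.~S. Buldyrev, \emph{Short-wavelength diffraction theory: asymptotic methods}, Springer, Berlin, 1991.

\bibitem{BLR} C.~Bardos, G.~Lebeau and J.~Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. \textbf{30} (1992), 1024--1065.

\bibitem{BK} M.~V. Berry and S.~Klein, \emph{Integer, fractional and fractal Talbot effects}, J. Modern Opt. \textbf{43} (1996), 2139--2164.

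\bibitem{Bu} N.~Burq, \emph{Contr\^olabilit\'e exacte des ondes dans des ouverts peu r\'eguliers}, Asymptot. Anal. \textbf{14} (1997), 157--191.

\bibitem{BG1} N.~Burq and P.~G\'erard, \emph{Condition n\'ecessaire et suffisante pour la contr\^olabilit\'e exacte des ondes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{325} (1997), 749--752.

\bibitem{BG2} N.~Burq and P.~G\'erard, \emph{Stabilization of wave equations on the torus with rough dampings}, Pure Appl. Anal. \textbf{2} (2020), 627--658.

\bibitem{Cl} R.~Clifton, \emph{Complementarity between position and momentum as a consequence of Kochen--Specker arguments}, Phys. Lett. A \textbf{271} (2000), 1--7.

\bibitem{GKP} D.~Gottesman, A.~Kitaev and J.~Preskill, \emph{Encoding a qubit in an oscillator}, Phys. Rev. A \textbf{64} (2001), 012310.

\bibitem{JS} B.~Jaye and R.~Sethi, \emph{Quantitative uniqueness and rough damping on $\mathbb T^2$}, arXiv:2608.27544.

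\bibitem{LLT} I.~Lasiecka, J.-L. Lions and R.~Triggiani, \emph{Nonhomogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl. \textbf{65} (1986), 149--192.

\bibitem{Le} G.~Lebeau, \emph{Control for hyperbolic equations}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1992), 1--24.

\bibitem{Li} J.-L. Lions, \emph{Exact controllability, stabilization and perturbations for distributed systems}, SIAM Rev. \textbf{30} (1988), 1--68.

\bibitem{MP} S.~Massar and S.~Pironio, \emph{Greenberger--Horne--Zeilinger paradox for continuous variables}, Phys. Rev. A \textbf{64} (2001), 062108.

\bibitem{MS} R.~B. Melrose and J.~Sj\"ostrand, \emph{Singularities of boundary value problems.~I}, Comm. Pure Appl. Math. \textbf{31} (1978), 593--617.

\bibitem{NWX} J.~Niu, M.~Wang and S.~Xiang, \emph{Symmetry conditions for spacetime observability of wave equations on the torus}, arXiv:2512.09873.

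\bibitem{NX} J.~Niu and S.~Xiang, \emph{Asymptotic observable symmetry for spacetime observability of waves II: Smooth bounded domains}, arXiv:2610.35610.

\bibitem{Ra} J.~Ralston, \emph{Gaussian beams and the propagation of singularities}, Studies in partial differential equations, MAA Stud. Math. \textbf{23}, 1982, 206--248.

\bibitem{RT} J.~Rauch and M.~Taylor, \emph{Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. \textbf{24} (1974), 79--86.

\bibitem{Ro} M.~Rouveyrol, \emph{Stabilization of the wave equation on larger-dimension tori with rough dampings}, Evol. Equ. Control Theory (2024).

\end{thebibliography}

\end{document}
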